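\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\pr}[1]{{(#1)}}
\newcommand{\bF}{\overline F}
\newcommand{\Pout}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\out}{\mathsf{o}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Id}{\mathrm{Id}}
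\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Free energy of multi-layer generalized linear models]{A short cavity proof of the free energy formula for multi-layer generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the variational formula of Chen and Xia for the limit free energy of a multi-layer generalized linear model. The outputs of the last layer are revealed one at a time, and a certain maximum over the strength of a Gaussian side channel is shown to stay almost constant. This gives the upper and lower bounds together, with no interpolation path and no differential equation to solve. The argument only needs bounded Lipschitz activations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main result}

We work with the model of \cite{CX}. Fix a depth $L\in\N$ and widths $n_l=n_l(n)$, for $0\leq l\leq L$, such that $n_0=n$ and $n_l/n\to\alpha_l>0$ as $n\to\infty$. The signal is a random vector $X=X^\pr{0}$ in $\R^n$. The $l$-th layer is specified by
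\begin{itemize}
\item a Borel function $\varphi_l:\R\times\R^{k_l}\to\R$, which does not depend on $n$;
\item a family $A^\pr{l}=(A^\pr{l}_j)_{1\leq j\leq n_l}$ of random vectors in $\R^{k_l}$;
\item a random matrix $\Phi^\pr{l}$ of size $n_l\times n_{l-1}$.
\end{itemize}
With $\varphi_l$ acting on each coordinate, the output of this layer is
\begin{align}\label{e.layer}
X^\pr{l}=\varphi_l\left(\frac{1}{\sqrt{n_{l-1}}}\Phi^\pr{l}X^\pr{l-1},\ A^\pr{l}\right).
\end{align}
For $\beta\geq0$, one observes the matrices and the vector $Y^\circ=\sqrt\beta X^\pr{L}+Z$, where $Z$ is standard Gaussian. The objects $X$, $Z$, $A^\pr{1},\dots,A^\pr{L}$, $\Phi^\pr{1},\dots,\Phi^\pr{L}$ are independent. Let $\xi=(X,A^\pr{1},\dots,A^\pr{L})$ be the hidden variables, with law $P_\xi$. Let $x^\pr{l}(\xi')$ be the vector produced by \eqref{e.layer} when $\xi$ is replaced by $\xi'$ and the matrices are kept. The free energy is
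\begin{align*}
F^\circ_{\beta,L,n}=\frac1n\log\int e^{-\frac12|Y^\circ-\sqrt\beta\,x^\pr{L}(\xi')|^2}\,\d P_\xi(\xi').
\end{align*}
This definition also makes sense for $L=0$. We assume the following.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} The entries of $X$ are i.i.d., with a fixed law $P_{X_1}$ on $[-1,1]$.
\item\label{A2} Each $\varphi_l$ is bounded, and is Lipschitz in its first argument, uniformly in the second.
\item\label{A3} Each $\Phi^\pr{l}$ has i.i.d.\ standard Gaussian entries, and each $A^\pr{l}$ has i.i.d.\ components with a fixed law.
\end{enumerate}

The limit is built from scalar quantities. Write $\R_+=[0,\infty)$, and let $V,W,Z_1$ be standard Gaussian variables, independent of each other and of $\xi$. Set
\begin{align*}
\rho_0=\E X_1^2,\qquad \rho_l=\E\,\varphi_l\left(\sqrt{\rho_{l-1}}V,A^\pr{l}_1\right)^2.
\end{align*}
By Lemma~\ref{l.norm} below, $\rho_l=\lim_{n\to\infty}n_l^{-1}\E|X^\pr{l}|^2$. For $r\geq0$, $0\leq q\leq\rho$ and $1\leq l\leq L$, set
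\begin{align*}
\Psi_0(r)&=\E\log\int e^{rX_1x+\sqrt rZ_1x-\frac r2x^2}\,\d P_{X_1}(x),\\
\Pout_{r,l}(y|z)&=\E\, e^{-\frac12(y-\sqrt r\varphi_l(z,A^\pr{l}_1))^2},\qquad y,z\in\R,\\
\Psi_l(q,r;\rho)&=\E\log\int\Pout_{r,l}\left(Y\,\middle|\,\sqrt qV+\sqrt{\rho-q}\,w\right)\d P_W(w),
\end{align*}
where $Y=\sqrt r\varphi_l(\sqrt qV+\sqrt{\rho-q}\,W,A^\pr{l}_1)+Z_1$ in the last line.

\begin{theorem}\label{t}
Assume \ref{A1}--\ref{A3}. For every $L\geq 1$ and $\beta\geq0$,
\begin{align}\label{e.limit}
\lim_{n\to\infty}\E F^\circ_{\beta,L,n}=\sup_{z^\pr{L}}\inf_{y^\pr{L}}\sup_{z^\pr{L-1}}\inf_{y^\pr{L-1}}\cdots\sup_{z^\pr{1}}\inf_{y^\pr{1}}\phi_L,
\end{align}
where $z^\pr{l}$ ranges over $\R_+\times[0,\frac{\alpha_{l-1}\rho_{l-1}}2]$, $y^\pr{l}$ ranges over $[0,\rho_{l-1}]\times\R_+$, and
\begin{align*}
\phi_L&=\alpha_L\Psi_L\left(y^\pr{L}_1,\beta;\rho_{L-1}\right)+\sum_{l=1}^{L-1}\alpha_l\Psi_l\left(y^\pr{l}_1,y^\pr{l+1}_2;\rho_{l-1}\right)+\Psi_0\left(y^\pr{1}_2\right)\\
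&\quad+\sum_{l=1}^L\left(-y^\pr{l}\cdot z^\pr{l}+\frac2{\alpha_{l-1}}z^\pr{l}_1z^\pr{l}_2\right)+\sum_{l=2}^L\frac{\alpha_{l-1}}2\left(1+\rho_{l-1}y^\pr{l}_2\right).
\end{align*}
\end{theorem}

The proof is an induction on $L$. To treat the last layer, we reveal its outputs one by one, together with a Gaussian observation of $X^\pr{L-1}$ of strength $r$. At each step we maximize over $r$ the sum of the current free energy and an explicit function that accounts for the outputs still hidden. At a maximizer, the free energy lies below a tangent parabola. This forces the overlap to concentrate, and the effect of the next output can then be computed. It cancels the change in the explicit function, so the maximum is almost conserved. Its values at the first and last steps give the two sides of \eqref{e.limit}.

\subsection{Comments on assumptions}

Theorem~\ref{t} contains \cite[Theorem~1.1]{CX}, whose hypotheses (H1)--(H3) imply \ref{A1}--\ref{A3}. In that paper, $\varphi_l$ has bounded derivatives up to order $2^l$, the vectors $A^\pr{l}_j$ are bounded, and $X_1$ and $\varphi_l$ are not identically zero. None of these conditions is needed here, and $\rho_l=0$ is allowed. The high derivatives serve in \cite{CX} to prove variance bounds of order $1/n$ through nested Gaussian integrations by parts. We do not recover those bounds, since concentration without a rate suffices for our argument.

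\subsection{Related works}

The formula was predicted in \cite{MKMZ} by methods of statistical physics; see also the heuristic derivation in \cite{Reeves}, which is based on Gaussian side channels. It was proved by adaptive interpolation for one layer in \cite{BKMMZ} and for two layers in \cite{Gabrie}. The only earlier proof for arbitrary depth that we know of is that of Chen and Xia \cite{CX}. They derive an approximate Hamilton--Jacobi equation in two space variables, prove existence and uniqueness of weak solutions on a domain that shrinks with time, and show that the free energy converges to the solution. We keep their induction, in which the side channel of one layer becomes the observation of the layer below, but we use none of their results.

Several other ideas are borrowed. Reeves and Pfister \cite{RP} added one measurement at a time, and used the monotonicity of the resulting increments, to solve linear estimation under a single-crossing condition. The principle that the overlap concentrates where a smooth function touches the free energy from above comes from Mourrat's work on viscosity solutions \cite{Mourrat}; see also \cite{DM}. The maximum that we follow is modeled on the Hopf--Lax formula. El Alaoui and Montanari \cite{EM} used the Gaussian entropy bound to control posterior covariances. Identifying a cavity field through the moments of replicas is classical \cite{Talagrand}. The convexity of $\Psi_l$ in $q$ is known from \cite{BKMMZ}, and we reprove it by a standard chain-rule argument.

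Three points make the present proof short. A single conserved maximum replaces the analysis of the equation and yields both bounds. A single entropy inequality controls both the thermal and the disorder fluctuations of the overlap. Finally, since no rate is needed, concentration of the free energy follows from a crude Lipschitz estimate. The outside results that we use are the I-MMSE identity, the Gaussian entropy bound, and three textbook concentration inequalities. They are stated in Sections~\ref{s.prelim} and~\ref{s.conc}.

Section~\ref{s.cavity} computes the effect of one additional output. Section~\ref{s.cvg} contains the maximum argument and the proof of Theorem~\ref{t}. Section~\ref{s.aux} proves the two concentration lemmas and does not depend on the results of the other sections.

\section{Cavity increments}\label{s.cavity}

In this section we introduce the enriched free energy and compute its increments in Proposition~\ref{p.cavity}. Its monotonicity and convexity properties are gathered in Lemma~\ref{l.convex}.

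\subsection{Enrichment}\label{s.enrich}

Fix $L\geq1$ and $\beta\geq0$, and abbreviate
\begin{gather*}
N=n_{L-1},\qquad M=n_L,\qquad U=X^\pr{L-1},\qquad\rho=\rho_{L-1},\\
\Pout=\Pout_{\beta,L},\qquad\Psi(q)=\Psi_L(q,\beta;\rho).
\end{gather*}
The letter $C$ denotes constants that do not depend on $n$. In particular, $|U|^2\leq CN$.

We give the last layer one spare unit, by extending $\Phi^\pr{L}$, $A^\pr{L}$ and $Z$ with an independent $(M+1)$-th row or component. From now on $\xi$ includes $A^\pr{L}_{M+1}$, and $\Phi$ denotes the collection of all the matrices. Writing $g_j$ for the $j$-th row of $\Phi^\pr{L}$, we set
\begin{align*}
Y_j=\sqrt\beta\,\varphi_L\left(\frac{g_j\cdot U}{\sqrt N},A^\pr{L}_j\right)+Z_j\quad(1\leq j\leq M+1),\qquad Y'=\sqrt r\,U+Z',
\end{align*}
where $r\geq0$ and $Z'$ is an independent standard Gaussian vector in $\R^N$. For $0\leq m\leq M+1$, let $Y_{\leq m}=(Y_1,\dots,Y_m)$. Then $(Y_{\leq m},Y')=\out(\xi,\Phi)+\bZ$, where
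\begin{align*}
\out(\xi,\Phi)=\left(\sqrt\beta X^\pr{L}_1,\dots,\sqrt\beta X^\pr{L}_m,\sqrt r\,U\right),\qquad \bZ=(Z_1,\dots,Z_m,Z').
\end{align*}
The enriched free energy, which we normalize by $N$, is
\begin{align}\label{e.F}
F_n(m,r)=\frac1N\log\int e^{-\frac12|\out(\xi,\Phi)+\bZ-\out(\xi',\Phi)|^2}\,\d P_\xi(\xi'),\qquad \bF_n=\E F_n.
\end{align}
It links the models of depths $L-1$ and $L$:
\begin{align}\label{e.ends}
\bF_n(0,r)=\frac nN\,\E F^\circ_{r,L-1,n},\qquad\bF_n(M,0)=\frac nN\,\E F^\circ_{\beta,L,n}-\frac12.
\end{align}
The term $-\frac12$ is the mean of $-|Z'|^2/(2N)$.

Given $(m,r)$, let $\cD=(\Phi^\pr{1},\dots,\Phi^\pr{L-1},g_1,\dots,g_m,Y_{\leq m},Y')$. We write $\la\,\cdot\,\ra$ for the average over independent samples $u,u',u^1,u^2,\dots$ from the conditional law of $U$ given $\cD$. We write $\Sigma$ for the covariance matrix of this law. Conditioning further on the unused rows $g_j$, $j>m$, does not change it.

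\begin{proposition}\label{p.cavity}
Let $\kappa,R>0$. For each $n$, let $m=m(n)\in\{0,\dots,M\}$, $r=r(n)\in[0,R]$ and $q=q(n)\in[0,\rho]$ be deterministic. Suppose that $q=0$ whenever $r=0$, and that
\begin{align}\label{e.touch}
\bF_n(m,r')\leq\bF_n(m,r)-\frac{\rho-q}2(r'-r)+\kappa(r'-r)^2,\qquad\forall r'\geq0.
\end{align}
Then
\begin{align*}
\lim_{n\to\infty}\Big|N\left(\bF_n(m+1,r)-\bF_n(m,r)\right)-\Psi(q)\Big|=0.
\end{align*}
\end{proposition}

\subsection{Preliminaries}\label{s.prelim}

We denote differential entropy by $\ent$ and mutual information by $I$. Every entropy below is that of a bounded vector plus standard Gaussian noise, and so is finite. Let $B$ be a bounded random vector in $\R^k$ and let $G$ be an independent standard Gaussian vector. The I-MMSE identity \cite[Theorem~2]{GSV} states that
\begin{align}\label{e.immse}
\frac{\d}{\d s}I\left(B;\sqrt sB+G\right)=\frac12\,\E\left|B-\E\left[B\,\middle|\,\sqrt sB+G\right]\right|^2.
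\end{align}
The right side is nonincreasing in $s$, because a weaker observation can be simulated from a stronger one. Since Gaussian laws maximize entropy at fixed covariance \cite[Theorem~8.6.5]{CT}, we also have
\begin{align}\label{e.maxent}
\ent\left(\sqrt sB+G\right)\leq\frac k2\log(2\pi e)+\frac12\log\det\left(\Id+s\cov B\right).
\end{align}

\begin{lemma}\label{l.convex}
The following properties hold.
\begin{enumerate}
\item\label{i.m} The increment $\bF_n(m+1,r)-\bF_n(m,r)$ is nondecreasing in $m\in\{0,\dots,M\}$.
\item\label{i.r} The function $\bF_n(m,\cdot)$ is continuous and convex on $\R_+$, and for $r>0$,
\begin{align*}
\partial_r\bF_n(m,r)=-\frac{\E\tr\Sigma}{2N}\in\left[-\frac{\E|U|^2}{2N},\,0\right].
\end{align*}
\item\label{i.Psi} The function $\Psi$ is nondecreasing, Lipschitz and convex on $[0,\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to the factor $(2\pi)^{-(m+N)/2}$, the integral in \eqref{e.F} is the conditional density of $(Y_{\leq m},Y')$ given $\Phi$. Hence
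\begin{align*}
N\bF_n(m,r)=\tfrac{m+N}2\log2\pi-\ent(Y_{\leq m},Y'\,|\,\Phi).
\end{align*}

\eqref{i.m} By the chain rule, $N$ times the increment is $\frac12\log2\pi-\ent(Y_{m+1}|Y_{\leq m},Y',\Phi)$. The units of the last layer are exchangeable, so for $m\geq1$,
\begin{align*}
\ent(Y_{m+1}|Y_{\leq m},Y',\Phi)\leq\ent(Y_{m+1}|Y_2,\dots,Y_m,Y',\Phi)=\ent(Y_m|Y_{\leq m-1},Y',\Phi).
\end{align*}

\eqref{i.r} We have $\ent(Y_{\leq m},Y'|\Phi)=\ent(Y_{\leq m}|\Phi)+\ent(Z')+I(U;Y'|Y_{\leq m},\Phi)$, and only the last term depends on $r$. Apply \eqref{e.immse} to the conditional law of $U$ given $(Y_{\leq m},\Phi)$.

\eqref{i.Psi} Let $\delta\geq0$ and $0\leq q\leq q'\leq\rho-\delta$. Take independent centered Gaussian variables $S_0,S_1,S_2,S_3$ with variances $q$, $q'-q$, $\delta$, $\rho-q'-\delta$. Let $S$ be their sum and let $Y=\sqrt\beta\varphi_L(S,A)+Z_1$, where $A=A^\pr{L}_1$ and $Z_1$ are independent of the $S_i$. By the definition of $\Psi$, the entropy of $Y$ given a subfamily of the $S_i$ of total variance $v$ is $\frac12\log2\pi-\Psi(v)$. As the $S_i$ are independent,
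\begin{align*}
0\leq\Psi(q+\delta)-\Psi(q)&=I(Y;S_2|S_0)\leq I(Y,S_1;S_2|S_0)\\
&=I(Y;S_2|S_0,S_1)=\Psi(q'+\delta)-\Psi(q').
\end{align*}
So $\Psi$ is nondecreasing, and the choice $q'=q+\delta$ shows that it is midpoint convex. Now choose $q'=\rho-\delta$, so that $S_3=0$. The independence of $A$, the bound \eqref{e.maxent} and \ref{A2} give
\begin{align*}
I(Y;S_2|S_0,S_1)\leq I(Y;S_2|S_0,S_1,A)\leq\frac\beta2\,\E\var\left(\varphi_L(S,A)\,\middle|\,S_0,S_1,A\right)\leq C\delta.
\end{align*}
Thus $\Psi$ is Lipschitz, and therefore convex.
\end{proof}

\subsection{Proof of Proposition~\ref{p.cavity}}

\subsubsection{Concentration of the overlap}

We first show that
\begin{align}\label{e.overlap}
\E\la\left|\frac{|u|^2}N-\rho\right|\ra\to0,\qquad\E\la\left|\frac{u\cdot u'}N-q\right|\ra\to0.
\end{align}
Under $\E\la\,\cdot\,\ra$, the vector $u$ has the law of $U$, so the first limit is Lemma~\ref{l.norm}. For the second, define
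\begin{align*}
\sigma=\frac{\la|u|^2\ra}N,\qquad Q=\frac{|\la u\ra|^2}N,\qquad\lambda=\frac{\|\Sigma\|}N,
\end{align*}
where $\|\cdot\|$ is the operator norm. These variables lie in $[0,C]$. They satisfy $\tr\Sigma=N(\sigma-Q)$ and $\E|\sigma-\rho|\to0$.

If $r>0$, then \eqref{e.touch} forces $\partial_r\bF_n(m,r)=-\frac12(\rho-q)$. By Lemma~\ref{l.convex}\eqref{i.r}, this means that $\E(\sigma-Q)=\rho-q$. If $r=0$, then $Q\geq0=q$. In both cases,
\begin{align}\label{e.lower}
\E(Q-q)\geq-o(1).
\end{align}

For a bound in the other direction, fix $s\in(0,1]$. Let $Y''=\sqrt s\,U+Z''$ with fresh standard Gaussian noise $Z''$, and set
\begin{align*}
\Delta=\frac1N\log\la e^{-\frac12|Y''-\sqrt s\,u|^2}\ra.
\end{align*}
Consider the rotated observations
\begin{align*}
\widetilde Y=\frac{\sqrt r\,Y'+\sqrt s\,Y''}{\sqrt{r+s}},\qquad\widetilde Z=\frac{\sqrt s\,Y'-\sqrt r\,Y''}{\sqrt{r+s}}.
\end{align*}
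The vectors $\widetilde Y-\sqrt{r+s}\,U$ and $\widetilde Z$ are standard Gaussian, and are independent of each other and of $(\xi,\Phi,Z)$. Moreover, for every $u$,
\begin{align*}
|Y'-\sqrt r\,u|^2+|Y''-\sqrt s\,u|^2=|\widetilde Y-\sqrt{r+s}\,u|^2+|\widetilde Z|^2.
\end{align*}
By Bayes' rule, $F_n(m,r)+\Delta+|\widetilde Z|^2/(2N)$ therefore has the law of $F_n(m,r+s)$. Lemma~\ref{l.conc}, applied at $r$ and at $r+s$, shows that
\begin{align*}
\E\left|\Delta+\tfrac12-\left(\bF_n(m,r+s)-\bF_n(m,r)\right)\right|\to0.
\end{align*}
Conditioning on $\cD$ and using \eqref{e.touch}, we find $\eta_n\geq0$ with $\E\eta_n\to0$ such that
\begin{align}\label{e.Delta_up}
\E[\Delta|\cD]+\frac12\leq-\frac s2(\rho-q)+\kappa s^2+\eta_n.
\end{align}
On the other hand, $(2\pi)^{-N/2}e^{N\Delta}$ is the conditional density of $Y''$ given $\cD$, evaluated at $Y''$. So \eqref{e.maxent}, applied to the conditional law of $U$, yields
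\begin{align}\label{e.Delta_low}
\E[\Delta|\cD]+\frac12\geq-\frac{\log\det(\Id+s\Sigma)}{2N}\geq-\frac s2(\sigma-Q-\lambda)-\frac{\log(1+CN)}{2N}.
\end{align}
In the last step, we used $\log(1+t)\leq t$ for every eigenvalue of $s\Sigma$ except the largest, which is at most $CN$. Comparing \eqref{e.Delta_up} with \eqref{e.Delta_low} gives $\limsup_n\E(Q+\lambda-q)_+\leq2\kappa s$. Since $s$ is arbitrary,
\begin{align*}
\E(Q+\lambda-q)_+\to0.
\end{align*}
Together with \eqref{e.lower} and $\lambda\geq0$, this implies $\E\lambda\to0$ and $\E|Q-q|\to0$. The second limit in \eqref{e.overlap} follows, because
\begin{align*}
\la\left(\frac{u\cdot u'}N-Q\right)^2\ra=\frac{\tr\Sigma^2+2\la u\ra\cdot\Sigma\la u\ra}{N^2}\leq2\lambda\sigma\leq C\lambda.
\end{align*}

\subsubsection{Computation of the increment}

Since $\Psi$ is continuous, it suffices to argue along subsequences on which $q(n)$ converges. We now write $q$ for the limit, for which \eqref{e.overlap} still holds. For $y\in\R$, set
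\begin{align*}
p_n(y)=\la\Pout\left(y\,\middle|\,\frac{g_{m+1}\cdot u}{\sqrt N}\right)\ra,\qquad p(y)=\int\Pout\left(y\,\middle|\,\sqrt qV+\sqrt{\rho-q}\,w\right)\d P_W(w).
\end{align*}
Then $N(F_n(m+1,r)-F_n(m,r))=\log p_n(Y_{m+1})$, and $p_n/\sqrt{2\pi}$ is the conditional density of $Y_{m+1}$ given $(\cD,g_{m+1})$. From this and the definition of $\Psi$,
\begin{align}\label{e.plogp}
N\left(\bF_n(m+1,r)-\bF_n(m,r)\right)-\Psi(q)=\int_\R\E\big[p_n(y)\log p_n(y)-p(y)\log p(y)\big]\frac{\d y}{\sqrt{2\pi}}.
\end{align}

Fix $y\in\R$ and $k\in\N$. For a positive semidefinite $k\times k$ matrix $\Gamma$, let $H(\Gamma)=\E\prod_{i=1}^k\Pout(y|G_i)$, where $(G_i)$ is centered Gaussian with covariance $\Gamma$. Since $\Pout(y|\cdot)$ is bounded and continuous, so is $H$. The row $g_{m+1}$ is independent of $\cD$. Integrating it first and using \eqref{e.overlap}, we obtain
\begin{align*}
\E\,p_n(y)^k=\E\la H\left(\Big(\frac{u^i\cdot u^j}N\Big)_{i,j\leq k}\right)\ra\longrightarrow H\left(\big(q+(\rho-q)\mathbf 1_{i=j}\big)_{i,j\leq k}\right)=\E\,p(y)^k.
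\end{align*}
Both $p_n(y)$ and $p(y)$ take values in $[0,1]$, where $t\log t$ is a uniform limit of polynomials. So the integrand in \eqref{e.plogp} tends to zero for each $y$. As $\varphi_L$ is bounded, $p_n(y)$ and $p(y)$ are at most $e^{-\frac12(|y|-C)_+^2}$. Since $|t\log t|\leq\sqrt t$ on $[0,1]$, dominated convergence completes the proof.\qed

\section{Convergence of the free energy}\label{s.cvg}

We keep the notation of Section~\ref{s.enrich}, and set $\alpha=\alpha_L/\alpha_{L-1}=\lim M/N$. The next proposition is the inductive step. We deduce Theorem~\ref{t} from it in Section~\ref{s.iteration}, and prove it in Section~\ref{s.max}.

\begin{proposition}\label{p.step}
Suppose that $\psi(r)=\lim_{n\to\infty}\bF_n(0,r)$ exists for every $r\geq0$. Then
\begin{align}\label{e.step}
\lim_{n\to\infty}\bF_n(M,0)=\sup_{r\geq0}\,\inf_{q\in[0,\rho]}\left\{\psi(r)+\alpha\Psi(q)+\frac r2(\rho-q)\right\}.
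\end{align}
\end{proposition}

\subsection{Iteration}\label{s.iteration}

For $L\geq1$, let $f_L(\beta)$ be the right side of \eqref{e.limit}. Let $f_0(\beta)=\Psi_0(\beta)-\frac12(1+\rho_0\beta)$. We prove by induction on $L\geq0$ that $\E F^\circ_{\beta,L,n}\to f_L(\beta)$ for all $\beta\geq0$. For $L=0$, expanding the square and using \ref{A1} gives $\E F^\circ_{\beta,0,n}=f_0(\beta)$.

Suppose that the claim holds for $L-1$. By \eqref{e.ends}, the hypothesis of Proposition~\ref{p.step} holds with $\psi=f_{L-1}/\alpha_{L-1}$. Set
\begin{align*}
\chi(r)=f_{L-1}(r)+\frac{\alpha_{L-1}}2(1+\rho r).
\end{align*}
Then \eqref{e.ends} and \eqref{e.step} give
\begin{align}\label{e.two}
\lim_{n\to\infty}\E F^\circ_{\beta,L,n}=\sup_{r\geq0}\,\inf_{q\in[0,\rho]}\left\{\chi(r)+\alpha_L\Psi(q)-\frac{\alpha_{L-1}}2rq\right\}.
\end{align}

It remains to identify this with $f_L(\beta)$. Write $y=y^\pr{L}$ and $z=z^\pr{L}$. We claim that
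\begin{align}\label{e.four}
f_L(\beta)=\sup_z\inf_y\left\{\alpha_L\Psi(y_1)+\chi(y_2)-y\cdot z+\frac2{\alpha_{L-1}}z_1z_2\right\}.
\end{align}
For $L=1$ this is the definition, since $\chi=\Psi_0$. For $L\geq2$, the terms of $\phi_L$ that involve the inner variables are those of $\phi_{L-1}$ with $y_2$ in place of $\beta$. Optimizing them gives $f_{L-1}(y_2)$, and \eqref{e.four} follows. With $r=2z_1/\alpha_{L-1}$ and $q=y_1$, we can rewrite \eqref{e.four} as
\begin{align*}
f_L(\beta)=\sup_{r\geq0}\left\{\inf_{q\in[0,\rho]}\left[\alpha_L\Psi(q)-\frac{\alpha_{L-1}}2rq\right]+\sup_{z_2}\inf_{y_2\geq0}\big[\chi(y_2)+z_2(r-y_2)\big]\right\}.
\end{align*}
By Lemmas~\ref{l.convex}\eqref{i.r} and~\ref{l.norm}, $\chi$ is convex with slopes in $[0,\frac{\alpha_{L-1}\rho}2]$, which is the range of $z_2$. So the last term equals $\chi(r)$: take $y_2=r$ for the upper bound, and take $z_2$ to be the right derivative of $\chi$ at $r$ for the lower bound. Hence $f_L(\beta)$ is the right side of \eqref{e.two}, and Theorem~\ref{t} is proved.\qed

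\subsection{Proof of Proposition~\ref{p.step}}\label{s.max}

Fix $\eps\in(0,1]$. Let $\Lambda$ be a Lipschitz constant for $\Psi$, and let $\bar c=\sup_nM/N$.

\subsubsection{The comparison function}

For $c,r\geq0$, define
\begin{align*}
J(c,r,q)=c\Psi(q)+\frac r2(\rho-q)+\eps q^2,\qquad T(c,r)=\min_{q\in[0,\rho]}J(c,r,q).
\end{align*}
The function $T$ is continuous. Since $\Psi$ is convex, the minimizer $q=q(c,r)$ is unique, and $J(c,r,q')\geq T(c,r)+\eps(q'-q)^2$ for all $q'\in[0,\rho]$. Let $c',r'\geq0$ and $b=\Lambda|c'-c|+\frac12|r'-r|$. Then
\begin{align*}
J(c',r',q')-J(c,r,q')\geq(c'-c)\Psi(q)+\frac{\rho-q}2(r'-r)-b|q'-q|.
\end{align*}
Adding these two inequalities and minimizing over $q'$, we get
\begin{align}\label{e.T}
T(c',r')\geq T(c,r)+(c'-c)\Psi(q)+\frac{\rho-q}2(r'-r)-\frac{b^2}{4\eps}.
\end{align}
Since $\Psi$ is nondecreasing, $q(c,0)=0$. If $c\leq\bar c$ and $r\geq R:=2\bar c\Lambda+4\rho+1$, then $J(c,r,\cdot)$ is decreasing and $q(c,r)=\rho$. So $T(c,\cdot)$ is constant on $[R,\infty)$ when $c\leq\bar c$.

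\subsubsection{An almost conserved maximum}

For $0\leq m\leq M$, set
\begin{align*}
c_m=\frac{M-m}N,\qquad\Theta_m=\max_{r\geq0}\left\{\bF_n(m,r)+T(c_m,r)\right\}.
\end{align*}
Since $\bF_n(m,\cdot)$ is continuous and nonincreasing, the maximum is attained at some $r_m\in[0,R]$. Let $q_m=q(c_m,r_m)$. By maximality and \eqref{e.T}, for every $r'\geq0$,
\begin{align*}
\bF_n(m,r')-\bF_n(m,r_m)\leq T(c_m,r_m)-T(c_m,r')\leq-\frac{\rho-q_m}2(r'-r_m)+\frac{(r'-r_m)^2}{16\eps}.
\end{align*}
This is \eqref{e.touch} with $\kappa=1/(16\eps)$, and $q_m=0$ if $r_m=0$. Applying Proposition~\ref{p.cavity} to the worst $m$ for each $n$, we obtain
\begin{align*}
\delta_n:=\max_{0\leq m\leq M}\Big|N\left(\bF_n(m+1,r_m)-\bF_n(m,r_m)\right)-\Psi(q_m)\Big|\to0.
\end{align*}
We now use $r_m$ as a competitor in the two neighboring maxima. By \eqref{e.T},
\begin{align*}
\Theta_{m+1}-\Theta_m&\geq\bF_n(m+1,r_m)-\bF_n(m,r_m)-\frac{\Psi(q_m)}N-\frac{\Lambda^2}{4\eps N^2}\qquad(m<M),\\
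\Theta_{m-1}-\Theta_m&\geq\bF_n(m-1,r_m)-\bF_n(m,r_m)+\frac{\Psi(q_m)}N-\frac{\Lambda^2}{4\eps N^2}\qquad(m>0).
\end{align*}
Both right sides are at least $-\frac1N(\delta_n+\frac{\Lambda^2}{4\eps N})$. For the second one, this uses Lemma~\ref{l.convex}\eqref{i.m}. Summing each inequality over $m$ gives
\begin{align}\label{e.conserved}
|\Theta_M-\Theta_0|\leq\bar c\left(\delta_n+\frac{\Lambda^2}{4\eps N}\right)\to0.
\end{align}

\subsubsection{The two endpoints}

We have $c_M=0$ and $0\leq T(0,\cdot)\leq\eps\rho^2$. As $\bF_n(M,\cdot)$ is nonincreasing,
\begin{align*}
0\leq\Theta_M-\bF_n(M,0)\leq\eps\rho^2.
\end{align*}
At the other end, $c_0\to\alpha$, so $T(c_0,\cdot)\to T(\alpha,\cdot)$ uniformly. The functions $\bF_n(0,\cdot)$ are uniformly Lipschitz, so they converge uniformly on $[0,R]$ to $\psi$, which is nonincreasing. Therefore
\begin{align*}
\lim_{n\to\infty}\Theta_0=\max_{r\in[0,R]}\{\psi(r)+T(\alpha,r)\}=\sup_{r\geq0}\{\psi(r)+T(\alpha,r)\}.
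\end{align*}
This differs from the right side of \eqref{e.step} by at most $\eps\rho^2$. Using \eqref{e.conserved} and letting $\eps\to0$, we obtain \eqref{e.step}.\qed

\section{Auxiliary results}\label{s.aux}

Two concentration statements were used above. Lemma~\ref{l.norm} concerns the norm of each layer, and Lemma~\ref{l.conc} concerns the enriched free energy.

\subsection{Convergence of the norm}

\begin{lemma}\label{l.norm}
For every $l\in\{0,\dots,L\}$, we have $n_l^{-1}|X^\pr{l}|^2\to\rho_l$ in $L^1$.
\end{lemma}

\begin{proof}
For $l=0$, this is the law of large numbers. For $l\geq1$, the function $\gamma(v)=\E\,\varphi_l(\sqrt vV,A^\pr{l}_1)^2$ is bounded and continuous. Given $X^\pr{l-1}$, the entries of $X^\pr{l}$ are i.i.d.\ and bounded, with second moment $\gamma(n_{l-1}^{-1}|X^\pr{l-1}|^2)$. So $n_l^{-1}|X^\pr{l}|^2$ is within $Cn^{-1/2}$ of this quantity in $L^2$. By induction, the latter converges in $L^1$ to $\gamma(\rho_{l-1})=\rho_l$.
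\end{proof}

\subsection{Concentration of the free energy}\label{s.conc}

\begin{lemma}\label{l.conc}
For every $R>0$,
\begin{align*}
\lim_{n\to\infty}\ \sup_{0\leq m\leq M+1,\ 0\leq r\leq R}\E\left|F_n(m,r)-\bF_n(m,r)\right|=0.
\end{align*}
\end{lemma}

We need three classical facts.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{f.op} A $k\times k'$ standard Gaussian matrix has operator norm at most $\sqrt k+\sqrt{k'}+t$ with probability at least $1-e^{-t^2/2}$, for $t\geq 0$; see \cite[Theorem~II.13]{DS}.
\item\label{f.poincare} An $a$-Lipschitz function of a standard Gaussian vector has variance at most $a^2$; see \cite[Theorem~3.20]{BLM}.
\item\label{f.ES} If a function of $k$ independent variables changes by at most $a$ when any one of them is changed, then its variance is at most $ka^2/4$; see \cite[Corollary~3.2]{BLM}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{l.conc}]
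Take arbitrary sequences $m=m(n)$ and $r=r(n)$ in the stated range. We view $F=F_n(m,r)$ as a function of $\omega=(\xi,G)$, where $G=(\Phi,\bZ)$ is a standard Gaussian vector. The variable $\xi$ has at most $Cn$ independent components, namely the $X_i\in[-1,1]$ and the $A^\pr{l}_j$. Let $d(\xi,\tilde\xi)$ be the number of components in which $\xi$ and $\tilde\xi$ differ. Let $\mathcal G$ be the set of $\omega$ for which $|\bZ|$ and all the norms $\|\Phi^\pr{l}\|$ are at most $K\sqrt n$. By \ref{f.op}, we can fix $K$ so that $\mathcal G$ has probability $1-o(1)$.

\emph{Step 1: a Lipschitz estimate on $\mathcal G$.} Let $\omega,\tilde\omega\in\mathcal G$, with layer outputs $x^\pr{l}$ and $\tilde x^\pr{l}$, and put $\tau=|G-\widetilde G|+d(\xi,\tilde\xi)^{1/2}$. Since $|\tilde x^\pr{l-1}|\leq C\sqrt n$,
\begin{align*}
\left|\Phi^\pr{l}x^\pr{l-1}-\widetilde\Phi^\pr{l}\tilde x^\pr{l-1}\right|\leq C\sqrt n\left(\left|x^\pr{l-1}-\tilde x^\pr{l-1}\right|+|G-\widetilde G|\right).
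\end{align*}
In \eqref{e.layer}, use the Lipschitz bound on $\varphi_l$ at the coordinates where the two values of $A^\pr{l}_j$ agree, and its boundedness at the others. This gives
\begin{align*}
\left|x^\pr{l}-\tilde x^\pr{l}\right|\leq C\left(\left|x^\pr{l-1}-\tilde x^\pr{l-1}\right|+\tau\right).
\end{align*}
As $|x^\pr{0}-\tilde x^\pr{0}|\leq2\tau$, we conclude that $|\out(\xi,\Phi)-\out(\tilde\xi,\widetilde\Phi)|\leq C\tau$. The set $\mathcal G$ places no constraint on $\xi$, so likewise $|\out(\xi',\Phi)-\out(\xi',\widetilde\Phi)|\leq C\tau$ for every $\xi'$. Thus the vector in the exponent of \eqref{e.F} changes by at most $C\tau$, uniformly in $\xi'$. Its norm is at most $C\sqrt n$, so $|F(\omega)-F(\tilde\omega)|\leq C\tau/\sqrt n$. Since $\sqrt{d/n}\leq n^{-1/4}+n^{-3/4}d$, there is a constant $C_0$ such that
\begin{align}\label{e.lip}
|F(\omega)-F(\tilde\omega)|\leq C_0\left(\mathsf d(\omega,\tilde\omega)+n^{-1/4}\right),\qquad\forall\omega,\tilde\omega\in\mathcal G,
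\end{align}
where $\mathsf d$ is the metric $\mathsf d(\omega,\tilde\omega)=n^{-1/2}|G-\widetilde G|+n^{-3/4}d(\xi,\tilde\xi)$.

\emph{Step 2: extension.} By Lusin's theorem, there is a compact set $\mathcal K\subseteq\mathcal G$ of probability $1-o(1)$ on which $F$ is continuous, both in the Euclidean topology. Define the McShane envelope
\begin{align*}
\widehat F(\omega)=\min_{\tilde\omega\in\mathcal K}\left\{F(\tilde\omega)+C_0\,\mathsf d(\omega,\tilde\omega)\right\}.
\end{align*}
It is lower semicontinuous, and hence Borel; this is the only purpose of $\mathcal K$. It is $C_0$-Lipschitz for $\mathsf d$ on the whole space, and $|F-\widehat F|\leq C_0n^{-1/4}$ on $\mathcal K$ by \eqref{e.lip}. Facts \ref{f.poincare} and \ref{f.ES} give
\begin{align*}
\var\widehat F=\E\var(\widehat F\,|\,\xi)+\var\left(\E[\widehat F\,|\,\xi]\right)\leq Cn^{-1}+Cn\cdot n^{-3/2}\to0.
\end{align*}
So $F-\E\widehat F\to0$ in probability. Finally, $|F|\leq C(1+|\bZ|^2/n)$ is bounded in $L^2$. Hence the constants $\E\widehat F$ are bounded, and the convergence holds in $L^1$. We conclude that $\E|F-\E F|\leq2\,\E|F-\E\widehat F|\to0$.
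\end{proof}

\end{document}
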